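\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{es}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\F}{F}
\newcommand{\val}{\mathfrak{v}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}

\title{A short proof that tropical Fano schemes are polyhedral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lamboglia's theorem that the tropical Fano scheme $\F_d(\trop X)$ of a projective variety $X$ is the support of a polyhedral complex. Cramer's rule takes the place of matroid subdivisions and secondary fans. We also prove in a few lines, without Cayley structures, her equality $\trop \F_d(X)=\F_d(\trop X)$ for toric varieties.
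\end{abstract}

\maketitle

\section{Introduction}

The $d$-dimensional linear spaces lying on a projective variety $X\subseteq\PP^n$ form its Fano scheme $\F_d(X)$, a closed subscheme of the Grassmannian $\GG(d,n)$. These schemes are central to the study of cubic threefolds \cite{CG}, and for toric varieties they have a combinatorial description \cite{IZ}. Their construction is elementary. On a standard chart of $\GG(d,n)$ one parametrises each linear space by $d+1$ of its coordinates, and asks that the parametrisation take values in $X$.

In this paper we apply the same construction in tropical geometry. There are two objects to consider. One is the tropicalization $\trop\F_d(X)$. The other is the \emph{tropical Fano scheme} $\F_d(\trop X)$ of Lamboglia \cite{Lam}, whose points are the tropicalized linear spaces of dimension $d$ lying on $\trop X$. Vigeland's infinite families of lines on tropical cubic surfaces \cite{Vig} show that the two can differ. Our main purpose is to give a simpler proof of the following structure theorem.

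\begin{introthm}[{\cite[Theorem 1]{Lam}}]\label{intro1}
For every projective variety $X\subseteq\PP^n$, the set $\F_d(\trop X)$ is, in each torus orbit, the support of a polyhedral complex inside $\trop\GG(d,n)$. If $\trop X$ and $\trop\GG(d,n)$ are fans, then so is $\F_d(\trop X)$.
\end{introthm}

That $\trop\GG(d,n)$ is a fan is taken for granted in \cite{Lam}. It is automatic in equal characteristic. In mixed characteristic it has to be assumed, since otherwise the last assertion is false (Remark \ref{mixed}).

The proof in \cite{Lam}, the only one we know for general $X$, relates each stratum of $\trop\GG(d,n)$ to the secondary fan of a matroid polytope. For the boundary strata it appeals to work of Cueto and Corey, cited there as forthcoming. It then follows each cell of a tropical linear space as the Pl\"ucker vector moves through a cone and its faces, and it writes the failure of containment as a projection. We keep the idea of projecting and replace everything before it by one formula, the tropicalization of Cramer's rule. This formula is Rinc\'on's parametrisation of local tropical linear spaces \cite[Theorem 2.6]{Rin}, which extends \cite[Theorem 4.2]{FS}. The case we need has a short proof, which we include.

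Our observation is that the formula is continuous and piecewise linear \emph{jointly} in the parameters and the Pl\"ucker vector. Hence no cells or combinatorial types have to be tracked, and all orbits are treated alike. Moreover the sets we project are open in the ambient space, whereas those in \cite{Lam} are only relatively open, so closedness of the result is immediate.

There is always a containment
\begin{equation}\label{cont}
\trop\F_d(X)\subseteq\F_d(\trop X),
\end{equation}
and the second theorem of \cite{Lam} decides in two cases whether it is strict.

\begin{introthm}[{\cite[Theorem 3]{Lam}}]\label{intro2}
The containment \eqref{cont} is
\begin{enumerate}
\item strict when $d=1$ and $X$ is a generic plane in $\PP^n$ with $n\ge5$;
\item an equality when $X$ is a toric variety.
\end{enumerate}
\end{introthm}

Part (2) is proved in \cite{Lam} by building a Cayley structure from the flats of a matroid and applying the results of \cite{IZ}. We show instead that any lift of the tropical linear space can be rescaled into $X$, by adapting an argument of Bogart and Katz \cite[Lemma 3.1]{BK}. Part (1) is included for completeness, with Lamboglia's argument.

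Section \ref{defs} fixes notation and states Theorem \ref{intro1} precisely (Theorem \ref{structure} and Corollary \ref{fan}). Sections \ref{linear} and \ref{toric} treat the two parts of Theorem \ref{intro2}. The whole proof of Theorem \ref{intro1} is in Section \ref{proof}, which can be read directly after Section \ref{defs}.

\section{Definitions and statements}\label{defs}

In this section we recall the definition of $\F_d(\trop X)$ and list the facts about tropicalization that we use.

As in \cite{Lam}, the ground field $\Bbbk$ carries a surjective valuation $\val:\Bbbk^*\to\RR$. Tropicalization is unchanged by valued field extensions \cite[Theorem 3.2.4]{MS}, so we take $\Bbbk$ algebraically closed. Its residue field is then infinite. A \emph{unit} is an element of valuation $0$. Polyhedra are closed, cones are defined by homogeneous inequalities, and complexes are finite.

An orbit $O$ of the torus $T^m\subseteq\PP^m$ is specified by the set $J$ of coordinates that are nonzero on it. The corresponding orbit $\cO$ of $\trop\PP^m$ consists of the points whose finite coordinates are those in $J$. It is the real vector space $\RR^J/\RR\mathbf 1$. For a closed subvariety $Y\subseteq\PP^m$ the following facts are standard.
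\begin{itemize}
\item[(T1)] We have $\trop Y\cap\cO=\val(Y\cap O)$ \cite[Theorem 3.2.3]{MS}.
\item[(T2)] The set $\trop Y\cap\cO$ is a finite union of polyhedra. It is the support of a fan if $Y$ is defined over a trivially valued subfield \cite[Chapter 3]{MS}.
\item[(T3)] The set $\trop Y$ is closed in $\trop\PP^m$. If $Y\cap O$ is dense in $Y$, then $\trop Y\cap\cO$ is dense in $\trop Y$ \cite[Theorem 6.2.18]{MS}.
\end{itemize}

Embed $\GG(d,n)$ in $\PP^N$, where $N=\binom{n+1}{d+1}-1$, by the Pl\"ucker coordinates $P_B$. These are indexed by the $(d+1)$-subsets $B$ of $\{0,\dots,n\}$. If $\ell$ has Pl\"ucker vector $P$, then $\trop\ell$ depends only on $p=\val(P)$ (see \cite{SS} or Lemma \ref{cramer}), and we call it $\Gamma_p$.

\begin{deff}[\cite{Lam}]
For $X\subseteq\PP^n$ we put
\[
\F_d(\trop X)=\{p\in\trop\GG(d,n):\Gamma_p\subseteq\trop X\}.
\]
\end{deff}

Suppose that an orbit $\cO$ of $\trop\PP^N$ meets $\trop\GG(d,n)$. Let $\cB$ be the collection of sets $B$ for which $p_B$ is finite on $\cO$, and let $E$ be their union. If the Pl\"ucker vector of $\ell$ lies in $O$, then $x_j$ vanishes identically on $\ell$ exactly when $j\notin E$. Write $O'\subseteq\PP^n$ and $\cO'\subseteq\trop\PP^n$ for the orbits specified by $E$. Then $\ell\cap O'$ is dense in $\ell$, so $\Gamma_p\cap\cO'$ is dense in $\Gamma_p$ by (T3).

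The next two statements are Theorem 2.3 and Corollary 2.4 of \cite{Lam}. We prove them in Section \ref{proof}.

\begin{thm}\label{structure}
For every projective variety $X\subseteq\PP^n$ and every orbit $\cO$ of $\trop\PP^N$, the subset $\F_d(\trop X)\cap\cO$ of $\trop\GG(d,n)\cap\cO$ is the support of a polyhedral complex.
\end{thm}

\begin{cor}\label{fan}
Assume that $\trop\GG(d,n)\cap\cO$ is the support of a fan, which by {\rm(T2)} holds whenever $\val$ is trivial on the prime field. If $\F_d(\trop X)\cap\cO$ is nonempty and $\trop X\cap\cO'$ is the support of a fan, then $\F_d(\trop X)\cap\cO$ is the support of a fan.
\end{cor}

\section{Linear spaces}\label{linear}

In this section we recall from \cite[Theorem 3.1]{Lam} why \eqref{cont} can be strict. A detailed study of $\trop\F_1(L)$ for planes $L$ can be found in \cite{JMRS}.

Let $n\ge5$. We call a plane $L\subseteq\PP^n$ \emph{generic} if its Pl\"ucker coordinates all have the same valuation and the three points $w_{01},w_{23},w_{45}$ are not collinear, where $w_{ij}=L\cap\{x_i=x_j=0\}$. The coordinates of $w_{ij}$ are the $\pm P_{ijk}$, so the second condition is Zariski open. The generic planes therefore form a semialgebraic set, which contains the one used in \cite{Lam}.

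\begin{thm}\label{planes}
Generic planes exist, and $\trop\F_1(L)\subsetneq\F_1(\trop L)$ for each generic plane $L$.
\end{thm}

\begin{proof}
The set $\trop L\cap\trop T^n$ consists of the points with at most two coordinates larger than the minimum (Example \ref{uniform}). Choose $c_0,\dots,c_n$ in the valuation ring with $c_0=c_1$, $c_2=c_3$, $c_4=c_5$ and with no other coincidences among their residues. Let $\ell$ be the line of points $(s+c_0t:\dots:s+c_nt)$. When $\min(\val(s),\val(t))=0$, all but at most two of these coordinates are units. Hence $\trop\ell\subseteq\trop L$, by (T1) and (T3). The line $\ell$ meets $\{x_i=x_{i+1}=0\}$ for $i=0,2,4$, and by (T1) so does every line with the same tropicalization. Such a line cannot lie in $L$, because it would contain $w_{01}$, $w_{23}$ and $w_{45}$.

For existence, take $a_0,\dots,a_n$ in the valuation ring and let $L$ consist of the points $(f(a_0):\dots:f(a_n))$ with $\deg f\le2$. Its Pl\"ucker coordinates are Vandermonde determinants, and $w_{ij}$ comes from $f=(t-a_i)(t-a_j)$. Let $D$ be the determinant with rows $(1,a_i+a_{i+1},a_ia_{i+1})$ for $i=0,2,4$. Then $L$ is generic as soon as $D\prod_{i<j}(a_i-a_j)$ is a unit. This can be arranged, since $a_2a_4a_5$ has coefficient $1$ in $D$ and the residue field is infinite.
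\end{proof}

\section{Toric varieties}\label{toric}

In this section $X\subseteq\PP^n$ is a toric variety, that is, the closure of the image of a monomial map. All we use is that $X$ is the zero set of homogeneous binomials $x^a-x^b$ \cite[Sections 1.1 and 2.1]{CLS}.

\begin{thm}\label{equality}
If $X$ is toric, then $\trop\F_d(X)=\F_d(\trop X)$ for all $d$.
\end{thm}

\begin{proof}
Let $p\in\F_d(\trop X)$. Choose a linear space $\ell$ whose Pl\"ucker vector has valuation $p$, and let $O'$ be the orbit for which $\ell\cap O'$ is dense in $\ell$. Pick $z\in\ell\cap O'$. By (T1) there is a point $y\in X\cap O'$ with $\val(y)=\val(z)$. Multiplying the coordinates by suitable units takes $z$ to $y$ and does not change $p$. After replacing $\ell$ by its image, we may assume that $y\in\ell$.

We claim that every defining binomial $x^a-x^b$ of $X$ now vanishes on $\ell\cap O'$. Since it vanishes at $y$, its two monomials are either both identically zero on $O'$ or both nowhere zero on $O'$. In the first case we are done. In the second, $\chi=x^a/x^b$ equals $1$ on $X\cap O'$, and $\val(\chi(x))$ depends only on $\val(x)$. As $\trop\ell\subseteq\trop X$, all values of $\chi$ on $\ell\cap O'$ are units. A nonconstant regular function on an irreducible variety omits only finitely many values, so $\chi$ is constant on $\ell\cap O'$, with value $\chi(y)=1$. This proves the claim. Thus $\ell\subseteq X$ and $p\in\trop\F_d(X)$.
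\end{proof}

\section{Proof of Theorem \ref{structure} and Corollary \ref{fan}}\label{proof}

In this section we parametrise $\Gamma_p$ and then eliminate the parameters. We may assume that $\cO$ meets $\trop\GG(d,n)$, and we keep the notation $\cB$, $E$, $\cO'$ of Section \ref{defs}. We write $B-i+j$ for $(B\setminus\{i\})\cup\{j\}$.

Let $\ell$ have Pl\"ucker vector $P\in O$, and let $B\in\cB$. On the affine cone over $\ell$ the coordinates $x_i$ with $i\in B$ can be chosen freely, and Cramer's rule gives the others:
\begin{equation}\label{classical}
x_j=\sum_{i\in B}\pm\frac{P_{B-i+j}}{P_B}\,x_i\qquad(j\notin B).
\end{equation}
Accordingly, for $p\in\cO$ and $u\in\RR^B$ we put
\begin{equation}\label{phi}
\varphi_B(p,u)_j=
\begin{cases}
u_j & \text{if } j\in B,\\
\min\limits_{i\in B}\,(u_i+p_{B-i+j}-p_B) & \text{if } j\notin B.
\end{cases}
\end{equation}
The sum in \eqref{classical} has a nonzero coefficient exactly when $j\in E$, so $\varphi_B$ is a map $\cO\times\RR^B\to\cO'$ between real vector spaces.

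\begin{lemma}[{cf.\ \cite[Theorem 2.6]{Rin}}]\label{cramer}
If $p=\val(P)$, then
\[
\Gamma_p\cap\cO'=\bigcup_{B\in\cB}\varphi_B(p,\RR^B).
\]
\end{lemma}

\begin{proof}
By (T1) the left side is $\val(\ell\cap O')$. Let $x\in\ell\cap O'$ and $w=\val(x)$. Choose $B\in\cB$ minimising $p_B-\sum_{i\in B}w_i$. For $j\in E\setminus B$, comparing $B$ with each $B-i+j$ gives
\[
w_j\le\min_{i\in B}\,(w_i+p_{B-i+j}-p_B).
\]
Taking valuations in \eqref{classical} gives the opposite inequality. Hence $w=\varphi_B(p,(w_i)_{i\in B})$.

Conversely, let $B\in\cB$ and $u\in\RR^B$. Choose $t_i\in\Bbbk^*$ of valuation $u_i$ and substitute $x_i=c_it_i$ in \eqref{classical}, where the $c_i$ lie in the valuation ring. For each $j\in E$ the coordinate $x_j$ becomes a linear form in the $c_i$, and the least valuation of its coefficients is $\varphi_B(p,u)_j$. Divide this form by a coefficient of least valuation and reduce it to the residue field. We obtain finitely many nonzero linear forms over an infinite field, so we can choose the residues of the $c_i$ in such a way that none of them vanishes. Then $x\in\ell\cap O'$ and $\val(x)=\varphi_B(p,u)$.
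\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Put $\Sigma=\trop X\cap\cO'$. By (T3), we have $\Gamma_p\subseteq\trop X$ if and only if $\Gamma_p\cap\cO'\subseteq\Sigma$. Lemma \ref{cramer} therefore gives
\begin{equation}\label{formula}
\F_d(\trop X)\cap\cO=(\trop\GG(d,n)\cap\cO)\setminus\bigcup_{B\in\cB}\pi(U_B),
\end{equation}
where $U_B$ is the complement of $\varphi_B^{-1}(\Sigma)$ in $\cO\times\RR^B$ and $\pi$ is the projection to $\cO$.

Prescribing a term that attains each finite minimum in \eqref{phi} covers $\cO\times\RR^B$ by finitely many closed polyhedral cones on which $\varphi_B$ is linear. So $\varphi_B^{-1}(\Sigma)$ is a finite union of polyhedra, by (T2). A point lies outside this union when it violates some inequality of each polyhedron. Thus $U_B$ is a finite union of solution sets of finite systems of \emph{strict} affine inequalities.

The same is true of $\pi(U_B)$, by Fourier--Motzkin elimination of the variables $u_i$ one at a time. Indeed, the inequalities of a system that involve $u_i$ can be written as $\alpha_r<u_i$ and $u_i<\beta_s$, with $\alpha_r$ and $\beta_s$ affine in the other variables. They have a common solution $u_i$ exactly when $\alpha_r<\beta_s$ for all $r$ and $s$.

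By \eqref{formula} and (T2), the set $\F_d(\trop X)\cap\cO$ is therefore obtained by unions and intersections from finitely many sets $\{h_k\ge0\}$, with $h_k$ affine. The hyperplanes $\{h_k=0\}$, for $h_k$ nonconstant, subdivide $\cO$ into a polyhedral complex. Any inequality $h_k\ge0$ that holds at a point holds on the smallest closed cell containing that point. Hence $\F_d(\trop X)\cap\cO$ is the support of a subcomplex.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fan}]
Now $\Sigma$ and $\trop\GG(d,n)\cap\cO$ are described by homogeneous inequalities. Taking preimages under $\varphi_B$ and eliminating variables both preserve homogeneity. So the $h_k$ are linear, and the complex above is a fan.
\end{proof}

\begin{es}\label{uniform}
Let $p=(0,\dots,0)$. Then $\varphi_B(p,u)$ agrees with $u$ on $B$, and its other coordinates equal $\min_i u_i$. By Lemma \ref{cramer}, $\Gamma_p\cap\trop T^n$ is the set of points with at most $d$ coordinates larger than the minimum.
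\end{es}

\begin{remark}
Formula \eqref{phi} also shows that $\F_d(\trop X)$ is closed in the whole of $\trop\PP^N$. For fixed $u$ it defines a continuous map from the open set $\{p_B\ne\infty\}$ to $\trop\PP^n$. Suppose that points $q_k\in\F_d(\trop X)$ converge to $p$ and that $p_B\neq\infty$. Then $\varphi_B(q_k,u)\in\trop X$ for large $k$, and so $\varphi_B(p,u)\in\trop X$. Lemma \ref{cramer} and (T3) give $p\in\F_d(\trop X)$.
\end{remark}

\begin{remark}\label{mixed}
The first assumption of Corollary \ref{fan} is the case $X=\PP^n$ of its conclusion, and it can fail in mixed characteristic. We use a variant of the Fano plane example of \cite{SS}. Let $\Bbbk$ have characteristic $0$ and residue characteristic $2$. The seven nonzero vectors of $\{0,1\}^3$ represent the non-Fano matroid over $\Bbbk$, so the orbit $\cO$ specified by its bases meets $\trop\GG(2,6)$. If the intersection were the support of a fan, it would contain the origin. By (T1) the matroid would then have a representation whose nonzero Pl\"ucker coordinates are all units. Reducing the coefficients in \eqref{classical} would represent it in characteristic $2$, which is impossible \cite[Proposition 6.4.8]{Ox}.
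\end{remark}

\end{document}
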